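\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[colorlinks=true]{hyperref}
\newenvironment{varalgorithm}[1]{\algorithm\renewcommand{\thealgorithm}{#1}}{\endalgorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Round}{Round}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{On the Convergence Rates of Annealed Sinkhorn Algorithms for Optimal Transport}
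\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies Sinkhorn's algorithm when its temperature changes at every iteration, a standard heuristic for unregularized optimal transport. We treat the algorithm as an iterative regularization method for a simple bilevel problem. For $n\times n$ problems with bounded costs and any concave schedule $\{\beta_k\}$ of inverse temperatures, we prove that the rounded $K$th iterate has error $\mathcal{O}(\log(n)/\beta_K+\beta_K/K)$, and that this bound is attained. The best rate of the method is therefore $\Theta(\sqrt{\log(n)/K})$. This improves on the known $\mathcal{O}(K^{-1/3})$ guarantee and closes a gap left open by Chizat. We also identify the limits of the primal and dual iterates. Finally, we construct an instance on which $\Omega(\varepsilon^{-2})$ iterations are needed for accuracy $\varepsilon$ even if the temperatures are chosen adaptively. This lower bound also applies to the potential-preserving and debiased variants of the method.
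\end{abstract}

\section{Introduction}\label{sec:intro}

Optimal transport problems ask for the cheapest way to move one distribution of mass onto another. They are used to compare data in machine learning, statistics, and imaging. An account of the theory and its applications is given in \cite{PC}.

Given probability vectors $p\in\R^m$ and $q\in\R^n$ and a cost matrix $c\in\R^{m\times n}$, the discrete problem is
\begin{equation}\label{OT}\tag{OT}
\omega^*=\min_{\pi\in\Pi(p,q)}\{\omega(\pi):=\inner{c}{\pi}\},
\end{equation}
where $\Pi(p,q)$ is the set of nonnegative matrices with row sums $p$ and column sums $q$. Throughout this section we take $m=n$ and costs of unit range.

A widely used solver is Sinkhorn's algorithm \cite{Cuturi}, which alternately rescales the rows and the columns of the matrix with entries $e^{-\beta c_{ij}}$. For a fixed inverse temperature $\beta$, it solves an entropic approximation of \eqref{OT}. Altschuler, Weed, and Rigollet \cite{AWR} combined it with a rounding step and obtained an $\varepsilon$-optimal plan in $\mathcal{O}(\varepsilon^{-3}\log n)$ iterations. Dvurechensky, Gasnikov, and Kroshnin \cite{DGK} reduced this to $\mathcal{O}(\varepsilon^{-2}\log n)$. In both results $\beta$ is tuned to the target accuracy. Further rates at a fixed temperature appear in \cite{GN,Wang}.

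In practice $\beta$ is often increased during the run. This heuristic, called annealing or $\varepsilon$-scaling, goes back to Kosowsky and Yuille \cite{KY}. Sharify, Gaubert, and Grigori \cite{SGG} proved convergence for logarithmic schedules, and Schmitzer \cite{Schmitzer} studied the stability of the dual solutions under a change of temperature. Feydy \cite[Chapter 3]{Feydy} listed the analysis of annealing as one of two major open questions in computational entropic transport.

Chizat \cite{Chizat} answered the qualitative part of this question. Building on \cite{Leger,AKL}, he observed that an iteration of Annealed Sinkhorn is a mirror descent step on
\begin{equation}\label{eq:phik}
\phi_k(\pi):=\varphi(\pi)+\sigma_k\omega(\pi),\qquad \varphi(\pi):=\KL(\pi\one\,|\,p),\qquad \sigma_k:=\beta_k-\beta_{k-1}.
\end{equation}
He deduced that a concave schedule solves \eqref{OT} if and only if $\beta_k\to\infty$ and $\sigma_k\to0$. The quantitative part remained open. The best rate proved in \cite{Chizat} for the iterates is $\mathcal{O}(K^{-1/3})$, which is worse than the rate of the algorithm without annealing. The rate $K^{-1/2}$ was observed in experiments, but it was established only for a proxy sequence of exact minimizers, the regularization path. The same paper proposed a debiased variant, which performed well in experiments with the faster schedule $\beta_k\sim k^{2/3}$.

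When the temperature changes, one may keep either the scaling vectors, as in \cite{Chizat}, or the dual potentials. Lipinski and Buze \cite{LB} recently analyzed the second option. They gave convergence conditions that allow linear schedules, and rates for polynomial schedules. Methods outside the Sinkhorn family need only $\widetilde{\mathcal{O}}(1/\varepsilon)$ iterations \cite{JST}, and variants of Sinkhorn's algorithm with momentum are studied in \cite{CX,CS}. Our aim is to determine what annealing itself achieves. We know of no earlier proof of the $K^{-1/2}$ rate for the iteration of \cite{Chizat}, and of no matching lower bound that holds for all schedules.

Our analysis comes from simple bilevel optimization, where taking one step on each function of the form \eqref{eq:phik} is known as iterative regularization \cite{Cabot,Solodov}. Shtern and Taiwo \cite[Section 5]{ST} obtained simultaneous rates for the two levels of an accelerated method of this kind. They weight the one-step inequalities by a growing sequence and sum by parts. The outer gaps then appear in a single sum with nonnegative weights proportional to $\sigma_k-\sigma_{k+1}$, so any lower bound on these gaps bounds the inner gap of the last iterate. We carry this mechanism over to Sinkhorn's algorithm. Where \cite{ST} bounds the outer gap from below by a constant, we use a multiple of the marginal error and solve the resulting inequality for that error. Error bounds are used for a related purpose in \cite{BCCH}.

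The paper makes three contributions.
\begin{enumerate}[label=\arabic*.]
\item {\bf The Rate of Annealed Sinkhorn:} For every concave schedule, the rounded last iterate has error $\mathcal{O}(\log(n)/\beta_K+\beta_K/K)$ (Corollary~\ref{cor:rate}). This is the exact order of the worst-case error, in the dimension, the temperature, and the iteration count (Corollary~\ref{cor:exact}). In particular, a single run with $\beta_k\sim\sqrt{k\log n}$ reaches every accuracy $\varepsilon$ within $\mathcal{O}(\varepsilon^{-2}\log n)$ iterations.
\item {\bf The Limits of the Iterates:} The whole sequence of plans converges to the optimal plan of least relative entropy. If the schedule grows faster than logarithmically, the dual iterates converge to the Kantorovich potential of least variance (Theorem~\ref{thm:limit}).
\item {\bf A Lower Bound for General Annealing Rules:} There is an instance of size $\mathcal{O}(1/\varepsilon)$ on which $\Omega(\varepsilon^{-2})$ iterations are necessary, even for temperatures chosen with full knowledge of the instance (Theorem~\ref{thm:lb2}). The bound covers the fixed-temperature, annealed, potential-preserving, and debiased iterations.
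\end{enumerate}

Section~\ref{sec:prelim} states our assumptions and some standard facts. Section~\ref{sec:round} converts bounds on the marginal error into bounds for a feasible plan. Section~\ref{sec:AS} analyzes Annealed Sinkhorn, Section~\ref{sec:WS} proves the lower bounds, and Section~\ref{sec:concl} concludes.

\paragraph{Notation} We write $[K]=\{1,\ldots,K\}$, and $\one$ for a vector of ones. Logarithms, exponentials, minima, and quotients of arrays are taken entrywise. For an array $z$, $\osc(z)=\max z-\min z$, and $\|z\|_1$ is the sum of the absolute values of its entries. For probability arrays, $\KL(a\,|\,b)=\inner{a}{\log(a/b)}$. We write $\Cov(f,f')$ for the covariance of $f,f'\in\R^m$ under $p$, and $|f|_p=\sqrt{\Cov(f,f)}$. Empty sums equal zero.

\section{Model Assumptions and Mathematical Preliminaries}\label{sec:prelim}

\subsection{Optimal Transport as a Simple Bilevel Problem}
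We work under the following assumption.
\begin{ass}\label{ass:data}
The vectors $p$ and $q$ have positive entries, $m,n\geq2$, and $R:=\osc(c)>0$.
\end{ass}
Let $\Pi_q$ be the set of nonnegative $m\times n$ matrices with column sums $q$. The minimizers of $\varphi$ over $\Pi_q$ form the set $\Pi(p,q)$. Hence \eqref{OT} is a simple bilevel problem with inner function $\varphi$ and outer function $\omega$. We also measure the inner error by
\[
\tau(\pi)=\tfrac12\|\pi\one-p\|_1 .
\]
For $\beta>0$, define
\[
H(\beta)=\min_{\pi\in\Pi(p,q)}\big\{\KL(\pi\,|\,pq^\top)+\beta(\omega(\pi)-\omega^*)\big\}.
\]
The quantity $H(\beta)/\beta$ is the gap between the entropic and the unregularized optimal values. The function $H$ is nonnegative and nondecreasing. Every $\pi\in\Pi(p,q)$ satisfies $\pi_{ij}\leq\min\{p_i,q_j\}$, so taking an optimal plan gives
\begin{equation}\label{eq:H}
H(\beta)\leq\log\min\{m,n\}.
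\end{equation}
We denote by $\pi^\circ$ the unique optimal plan that minimizes $\KL(\cdot\,|\,pq^\top)$.

A pair $(f,g)$ is dual optimal if $f_i+g_j\leq c_{ij}$ for all $i,j$ and $\inner{p}{f}+\inner{q}{g}=\omega^*$. In this case $f$ is called a Kantorovich potential. Since $p>0$, we have $f_i=\min_j(c_{ij}-g_j)$, and so $\osc(f)\leq R$. The Kantorovich potentials with $\inner{p}{f}=0$ form a compact convex set $\mathcal{F}$. We denote by $f^\star$ its unique element of least variance.

\subsection{Relative Entropy and the Soft Transforms}
The first lemma consists of Pinsker's inequality and the data processing inequality \cite{CT}.
\begin{lemma}\label{lem:KL}
For every $\pi\in\Pi_q$ we have $\varphi(\pi)\geq2\tau(\pi)^2$. For any probability matrices $\pi,\pi'$ we have $\KL(\pi\,|\,\pi')\geq\KL(\pi\one\,|\,\pi'\one)$.
\end{lemma}

The row and column updates of Sinkhorn's algorithm are expressed by the maps
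\[
\mathcal{R}_\beta(g)_i=-\frac1\beta\log\sum_jq_je^{\beta(g_j-c_{ij})},\qquad
\mathcal{C}_\beta(f)_j=-\frac1\beta\log\sum_ip_ie^{\beta(f_i-c_{ij})}.
\]
The next lemma is classical; see \cite{FL,PC}.
\begin{lemma}\label{lem:soft}
For $\beta>0$ and $g,g'\in\R^n$, we have $\osc(\mathcal{R}_\beta(g))\leq R$ and $\osc(\mathcal{R}_\beta(g)-\mathcal{R}_\beta(g'))\leq\osc(g-g')$. The same holds for $\mathcal{C}_\beta$.
\end{lemma}
\begin{proof}
Two rows of $c$ differ entrywise by at most $R$, which gives the first bound. The second holds because $\mathcal{R}_\beta$ reverses the entrywise order and $\mathcal{R}_\beta(g+t\one)=\mathcal{R}_\beta(g)-t\one$.
\end{proof}

\section{Rates for the Rounded Plan}\label{sec:round}
The iterates we study lie in $\Pi_q$ but usually not in $\Pi(p,q)$. We make them feasible by the rounding of \cite{AWR}. For a positive $\pi\in\Pi_q$, it reads
\begin{equation}\label{eq:round}
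\pi'=\diag\big(\min\{\one,p/(\pi\one)\}\big)\pi,\qquad
\Round(\pi)=\pi'+\frac{(p-\pi'\one)(q-\pi'^\top\one)^\top}{\tau(\pi)},
\end{equation}
where the last term is omitted if $\tau(\pi)=0$. Our measure of accuracy is
\[
\Err(\pi)=\omega(\Round(\pi))-\omega^*.
\]
The following result collects estimates of the type used in \cite{AWR,DGK}.

\begin{prop}\label{prop:translate}
Let $\pi\in\Pi_q$ be positive, and let $\tau=\tau(\pi)$.
\begin{enumerate}[label=(\roman*)]
\item $\Round(\pi)\in\Pi(p,q)$ and $0\leq\Err(\pi)\leq\omega(\pi)-\omega^*+R\tau$.
\item Suppose that $\pi_{ij}=p_iq_je^{u_i+v_j-\beta c_{ij}}$ with $\beta>0$ and $\osc(u)\leq\beta R$. Let $D=\beta\omega^*-\inner{p}{u}-\inner{q}{v}$. Then
\[
-H(\beta)\leq D\leq2\beta R\tau\qquad\text{and}\qquad\omega(\pi)-\omega^*\leq\frac{H(\beta)}{\beta}+R\tau .
\]
\end{enumerate}
\end{prop}
\begin{proof}
\begin{enumerate}[label=(\roman*)]
\item The arrays $\pi-\pi'$, $p-\pi'\one$, and $q-\pi'^\top\one$ are nonnegative, and each has total mass $\tau$. Hence $\Round(\pi)$ is feasible. It is obtained from $\pi$ by relocating mass $\tau$, which raises the cost by at most $R\tau$.
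\item For every $\bar\pi\in\Pi(p,q)$,
\begin{equation}\label{eq:KLid}
0\leq\KL(\bar\pi\,|\,\pi)=\KL(\bar\pi\,|\,pq^\top)+\beta(\omega(\bar\pi)-\omega^*)+D.
\end{equation}
Minimizing over $\bar\pi$ gives $D\geq-H(\beta)$. Moreover,
\[
0\leq\KL(\pi\,|\,pq^\top)=\inner{\pi\one-p}{u}-D-\beta(\omega(\pi)-\omega^*),
\]
and $\inner{\pi\one-p}{u}\leq\tau\osc(u)$. Thus $D+\beta(\omega(\pi)-\omega^*)\leq\beta R\tau$. Inserting $\omega(\pi)-\omega^*\geq-R\tau$ from (i) bounds $D$. Inserting $D\geq-H(\beta)$ bounds $\omega(\pi)-\omega^*$.\qedhere
\end{enumerate}
\end{proof}
By part (i), a lower bound on $\Err(\pi)$ also shows that $\pi$ is not both nearly feasible and nearly optimal. The lower bounds of Section~\ref{sec:WS} are therefore not caused by the choice of rounding.

\section{Annealed Sinkhorn}\label{sec:AS}
This section concerns Algorithm~\ref{alg:AS}, which is the method of \cite{Chizat}.

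\begin{varalgorithm}{AS}
\caption{Annealed Sinkhorn}\label{alg:AS}
\noindent{\bf Input}: Positive inverse temperatures $\beta_0,\beta_1,\ldots$. Set $b^0=\one$ and $E_k=e^{-\beta_kc}$.\\
\noindent{\bf General Step}: For $k=1,2,\ldots$
\begin{enumerate}[label=\arabic*.]
\item Compute $a^k=p/(E_{k-1}b^{k-1})$.
\item Compute $b^k=q/(E_k^\top a^k)$.
\item Set $\pi^k=\diag(a^k)E_k\diag(b^k)$.
\end{enumerate}
\end{varalgorithm}

As in \cite{Chizat}, we consider concave schedules. This assumption is in force throughout the section.
\begin{ass}\label{ass:sigma}
The increments $\sigma_k=\beta_k-\beta_{k-1}$, $k\in\N$, are nonnegative and nonincreasing.
\end{ass}

Let $u^k=\log(a^k/p)$ and $v^k=\log(b^k/q)$. Then $\pi^k\in\Pi_q$ and $\pi^k_{ij}=p_iq_je^{u_i^k+v_j^k-\beta_kc_{ij}}$. We define
\begin{gather*}
r^k=\pi^k\one,\qquad\tau_k=\tau(\pi^k),\qquad z_k=\omega(\pi^k)-\omega^*,\\
e_k=\varphi(\pi^k)+\sigma_kz_k,\qquad D_k=\beta_k\omega^*-\inner{p}{u^k}-\inner{q}{v^k}.
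\end{gather*}
Step 1 reads $u^k=\beta_{k-1}\mathcal{R}_{\beta_{k-1}}(v^{k-1}/\beta_{k-1})$, so $\osc(u^k)\leq\beta_kR$ by Lemma~\ref{lem:soft}. Proposition~\ref{prop:translate} therefore gives
\begin{equation}\label{eq:basic}
-R\tau_k\leq z_k\leq\frac{H(\beta_k)}{\beta_k}+R\tau_k,\qquad-H(\beta_k)\leq D_k\leq2\beta_kR\tau_k.
\end{equation}
Steps 1 and 2 also give
\begin{equation}\label{eq:ratio}
u^{k+1}-u^k=\log(p/r^k),\qquad\Big|\log\frac{\pi^k_{ij}}{p_iq_j}\Big|\leq2\beta_kR .
\end{equation}
The second bound holds because $\pi^k_{ij}/(p_iq_j)=e^{u^k_i-\beta_kc_{ij}}/\sum_lp_le^{u^k_l-\beta_kc_{lj}}$.

\subsection{Convergence analysis of AS}
We begin with two one-step inequalities. They are a form of the mirror descent guarantee in \cite{Chizat}, and we include a short proof.
\begin{lemma}\label{lem:step}
For every $k\geq2$,
\[
e_k\leq D_{k-1}-D_k\qquad\text{and}\qquad e_k\leq e_{k-1}-(\sigma_{k-1}-\sigma_k)z_{k-1}.
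\]
\end{lemma}
\begin{proof}
Let $\hat\pi=\diag(p/r^{k-1})\pi^{k-1}$, which has row sums $p$, and let $\nu=\inner{q}{v^k-v^{k-1}}$. By \eqref{eq:ratio}, $\log(\pi^k_{ij}/\hat\pi_{ij})=v_j^k-v_j^{k-1}-\sigma_kc_{ij}$. Hence
\[
\KL(\pi\,|\,\hat\pi)+\sigma_k\omega(\pi)=\KL(\pi\,|\,\pi^k)+\nu\qquad\text{for all }\pi\in\Pi_q.
\]
Taking $\pi=\pi^k$ and using Lemma~\ref{lem:KL} gives $\phi_k(\pi^k)\leq\nu$. Taking $\pi=\pi^{k-1}$, for which $\KL(\pi^{k-1}\,|\,\hat\pi)=\varphi(\pi^{k-1})$, gives $\nu\leq\phi_k(\pi^{k-1})$. Subtracting $\sigma_k\omega^*$ from $\phi_k(\pi^k)\leq\phi_k(\pi^{k-1})$ proves the second claim. For the first claim, \eqref{eq:ratio} gives
\[
D_{k-1}-D_k=\KL(p\,|\,r^{k-1})+\nu-\sigma_k\omega^*\geq e_k.\qedhere
\]
\end{proof}

It was shown in \cite{Chizat} that the limit points of $\{\pi^k\}$ are optimal when $\beta_k\to\infty$ and $\sigma_k\to0$. The next theorem identifies the limit. The plan $\pi^\circ$ is also the limit of the exact entropic solutions \cite{CSM}. The selection of $f^\star$ comes from the annealing, which acts on the dual variables like a vanishing Tikhonov term.

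\begin{theorem}\label{thm:limit}
Let $\{\pi^k\}_{k\in\N}$ be generated by \ref{alg:AS}, with $\beta_k\to\infty$ and $\sigma_k\to0$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\{\pi^k\}_{k\in\N}$ converges to $\pi^\circ$.
\item If also $\beta_k/\log k\to\infty$, then $f^k:=(u^k-\inner{p}{u^k}\one)/\beta_k$ converges to $f^\star$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:step}, \eqref{eq:basic}, and \eqref{eq:H},
\begin{equation}\label{eq:sum_e}
\sum_{k=2}^Ke_k\leq D_1+\log m.
\end{equation}

(i) Since $z_k\geq-R$, the sequence $e_k+\sigma_kR$ bounds $\varphi(\pi^k)$ from above, and it is nonincreasing by Lemma~\ref{lem:step}. Therefore,
\[
\varphi(\pi^K)\leq\frac{D_1+\log m+R\beta_K}{K-1}\to0.
\]
Thus $\tau_k\to0$, and $z_k\to0$ by \eqref{eq:basic}. Every limit point $\bar\pi$ is therefore an optimal plan. Applying \eqref{eq:KLid} to $\pi^\circ$ and to $\bar\pi$ gives
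\[
\KL(\pi^\circ\,|\,\pi^k)-\KL(\bar\pi\,|\,\pi^k)=\KL(\pi^\circ\,|\,pq^\top)-\KL(\bar\pi\,|\,pq^\top)\leq0.
\]
Along a subsequence converging to $\bar\pi$ we have $\KL(\bar\pi\,|\,\pi^k)\to0$, and hence $\KL(\pi^\circ\,|\,\pi^k)\to0$. This forces $\bar\pi=\pi^\circ$.

(ii) We first record two facts. Let $g^k=(v^k+\inner{p}{u^k}\one)/\beta_k$. The pairs $(f^k,g^k)$ are bounded by \eqref{eq:ratio}. They satisfy $f^k_i+g^k_j\leq c_{ij}+\log(1/p_i)/\beta_k$, since $\pi^k_{ij}\leq q_j$. Their dual value is $\omega^*-D_k/\beta_k$, which tends to $\omega^*$ by \eqref{eq:basic}. Hence all limit points of $\{f^k\}$ lie in $\mathcal{F}$. Next, $e_k\geq2\tau_k^2-\sigma_kR\tau_k\geq\tau_k^2-R^2\sigma_k^2/4$, so \eqref{eq:sum_e} and $\sigma_k\to0$ imply
\begin{equation}\label{eq:sum_tau}
\sum_{k=1}^K(\tau_k^2+\sigma_k^2)=o(\beta_K).
\end{equation}

By strict complementarity \cite{GT}, some dual optimal pair has slacks $\ell_{ij}=c_{ij}-f_i-g_j$ that are positive exactly at the entries that vanish in all optimal plans. Fix $\delta>0$. Taking a convex combination with a dual optimal pair containing $f^\star$, we may assume that $f\in\mathcal{F}$ and $|f-f^\star|_p\leq\delta$. The optimal plans are the feasible plans supported on $\{\ell=0\}$. Since $t\log t$ has slope $-\infty$ at zero, $\pi^\circ$ is positive on this whole set. Its optimality conditions then give vectors $\bar u,\bar v$ with $\pi^\circ_{ij}=p_iq_je^{\bar u_i+\bar v_j}$ whenever $\ell_{ij}=0$. Define
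\[
\check\pi^k_{ij}=p_iq_je^{\bar u_i+\bar v_j-\beta_k\ell_{ij}},\qquad y^k=u^k-\beta_kf-\bar u,\qquad\tilde y^k=v^k-\beta_kg-\bar v.
\]
In the rest of the proof, the implied constants may depend on the instance and on $\delta$. For some $\kappa>0$ we have $\|\check\pi^k-\pi^\circ\|_1=\mathcal{O}(e^{-\kappa\beta_k})$. Also, $\log(\pi^k_{ij}/\check\pi^k_{ij})=y^k_i+\tilde y^k_j$, and this is $\mathcal{O}(\beta_k)$ by \eqref{eq:ratio}. Since $\pi^k$ and $\pi^\circ$ have the same column sums,
\[
0\leq\inner{\pi^k-\check\pi^k}{\log(\pi^k/\check\pi^k)}=\inner{r^k-p}{y^k}+\mathcal{O}(\beta_ke^{-\kappa\beta_k}).
\]
By \eqref{eq:ratio} and $\tau_k\to0$,
\[
y^{k+1}=y^k+(p-r^k)/p-\sigma_{k+1}f+\mathcal{O}(\tau_k^2).
\]
We have $\Cov((p-r^k)/p,y^k)=\inner{p-r^k}{y^k}$ and $|y^k|_p=\mathcal{O}(\beta_k)$. Expanding the square therefore gives
\begin{equation}\label{eq:yrec}
|y^{k+1}|_p^2\leq|y^k|_p^2-2\sigma_{k+1}\Cov(y^k,f)+\mathcal{O}\big(\beta_ke^{-\kappa\beta_k}+\beta_k\tau_k^2+\sigma_{k+1}^2\big).
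\end{equation}
Every $\bar f\in\mathcal{F}$ satisfies $\Cov(\bar f-f^\star,f^\star)\geq0$ and $|\bar f|_p\leq R/2$. Hence
\[
\Cov(\bar f-f,f)=\Cov(\bar f-f^\star,f^\star)+\Cov(\bar f-f-f^\star,f-f^\star)\geq-\tfrac32R\delta.
\]
The limit points of $\{f^k\}$ lie in $\mathcal{F}$, so $\Cov(y^k,f)\geq-2R\delta\beta_k$ for all large $k$. We now sum \eqref{eq:yrec}. We use \eqref{eq:sum_tau}, the bound $2\sum_{k<K}\sigma_{k+1}\beta_k\leq\beta_K^2$, and the fact that $\sum_k\beta_ke^{-\kappa\beta_k}<\infty$ when $\beta_k/\log k\to\infty$. This gives $|y^K|_p^2\leq2R\delta\beta_K^2+o(\beta_K^2)$. Consequently, $\limsup_K|f^K-f^\star|_p\leq\delta+\sqrt{2R\delta}$, and $\delta>0$ was arbitrary.
\end{proof}

\begin{remark}
In the setting of part (ii), the marginal error is not $o(\sigma_k)$ on any instance with $f^\star\neq0$. Otherwise, \eqref{eq:ratio} would give $\osc(u^K)=o(\beta_K)$. Thus the error of order $\sigma_k$ found in \cite{Chizat} for the regularization path is also present in the iterates.
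\end{remark}

\subsection{Rate of Convergence of AS}
The proof of Theorem~\ref{thm:limit}(i) gives $\varphi(\pi^K)=\mathcal{O}(\beta_K/K)$, which is the estimate behind the $K^{-1/3}$ rate. We will essentially square this bound. The next lemma is the counterpart of the weighted inequality in \cite[Section 5]{ST}. The weights $w_k$ have the same form as there, with a cubic sequence in place of the squared momentum parameters.

\begin{lemma}\label{lem:weights}
Let $A_k=k^3-k$. For $J\in\N$, define
\[
w_k=\begin{cases}A_k(\sigma_k-\sigma_{k+1}),&1\leq k\leq J-1,\\ A_J\sigma_J,&k=J.\end{cases}
\]
Then
\[
A_J\,\varphi(\pi^J)+\sum_{k=1}^Jw_kz_k+3J(J-1)D_J\leq6\sum_{k=1}^{J-1}kD_k.
\]
\end{lemma}
\begin{proof}
Let $B_k=A_k-A_{k-1}=3k(k-1)$ and $V_k=A_ke_k+B_kD_k$, so that $V_1=0$. For $k\geq2$, the two inequalities of Lemma~\ref{lem:step} give
\begin{align*}
V_k-V_{k-1}&=A_{k-1}(e_k-e_{k-1})+B_k(e_k+D_k-D_{k-1})+(B_k-B_{k-1})D_{k-1}\\
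&\leq-A_{k-1}(\sigma_{k-1}-\sigma_k)z_{k-1}+6(k-1)D_{k-1}.
\end{align*}
Sum over $k=2,\ldots,J$ and substitute $e_J=\varphi(\pi^J)+\sigma_Jz_J$.
\end{proof}

We can now bound the inner and outer errors of the last iterate simultaneously.
\begin{theorem}\label{thm:rate}
Let $\{\pi^k\}_{k\in\N}$ be generated by \ref{alg:AS}. For $K\geq2$, let
\[
\eta_K=\sqrt{\frac{2H(\beta_K)}{K}}+\frac{17R\beta_K}{K}.
\]
Then the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\tau(\pi^K)\leq\eta_K$ and $\varphi(\pi^K)\leq2\eta_K^2$.
\item $-R\eta_K\leq\omega(\pi^K)-\omega^*\leq H(\beta_K)/\beta_K+R\eta_K$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $H=H(\beta_K)$ and $M=\max_{k\in[K]}k^{3/2}\tau_k$, and fix $J\in[K]$. The weights $w_k$ are nonnegative by Assumption~\ref{ass:sigma}. Lemma~\ref{lem:weights}, \eqref{eq:basic}, and the monotonicity of $H(\cdot)$ give
\[
A_J\,\varphi(\pi^J)\leq3K^2H+R\sum_{k=1}^Jw_k\tau_k+12R\sum_{k=1}^{J-1}k\beta_k\tau_k.
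\]
We bound both sums using $\tau_k\leq Mk^{-3/2}$. For the first, $A_k\leq k^3$ and summation by parts give
\begin{align*}
\sum_{k=1}^Jw_k\tau_k&\leq M\Big(\sum_{k=1}^{J-1}k^{3/2}(\sigma_k-\sigma_{k+1})+J^{3/2}\sigma_J\Big)\\
&=M\sum_{k=1}^J\big(k^{3/2}-(k-1)^{3/2}\big)\sigma_k\leq\frac32M\sqrt K\beta_K.
\end{align*}
For the second, $\sum_{k<J}k\beta_k\tau_k\leq M\beta_K\sum_{k<J}k^{-1/2}\leq2M\sqrt K\beta_K$. Therefore,
\begin{equation}\label{eq:self}
A_J\,\varphi(\pi^J)\leq3K^2H+\frac{51}{2}R\beta_K\sqrt K\,M\qquad\text{for all }J\in[K].
\end{equation}

We claim that $M\leq K^{3/2}\eta_K$. Let $J$ attain the maximum that defines $M$. If $J=1$, then \eqref{eq:ratio} gives $r^1\geq e^{-2\beta_1R}p$, so $M=\tau_1\leq2\beta_1R$ and the claim holds. If $J\geq2$, then $A_J\geq\frac34J^3$, and Lemma~\ref{lem:KL} gives $A_J\varphi(\pi^J)\geq\frac32M^2$. In this case \eqref{eq:self} implies
\[
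M^2\leq2K^2H+17R\beta_K\sqrt K\,M.
\]
Hence $M\leq K\sqrt{2H}+17R\beta_K\sqrt K=K^{3/2}\eta_K$, as claimed.

The claim gives $\tau_K\leq\eta_K$. Inserting it in \eqref{eq:self} with $J=K$ gives
\[
\varphi(\pi^K)\leq2\Big(\frac{2H}{K}+\frac{17R\beta_K}{K}\eta_K\Big)\leq2\eta_K^2.
\]

(ii) This follows from (i) and \eqref{eq:basic}.
\end{proof}

Proposition~\ref{prop:translate} turns these bounds into a guarantee for a feasible plan.
\begin{cor}\label{cor:rate}
For every $K\geq2$,
\[
\Err(\pi^K)\leq\frac{3H(\beta_K)}{\beta_K}+\frac{36R^2\beta_K}{K}.
\]
In particular, let $\bar n=\min\{m,n\}$ and $\beta_k=\sqrt{(k+1)\log\bar n}/(3R)$. Then, for every $K\geq2$,
\[
\Err(\pi^K)\leq26R\sqrt{\frac{\log\bar n}{K}}.
\]
\end{cor}
\begin{proof}
Let $x=H(\beta_K)/\beta_K$ and $y=R^2\beta_K/K$. By Proposition~\ref{prop:translate}(i) and Theorem~\ref{thm:rate},
\[
\Err(\pi^K)\leq x+2R\eta_K=x+2\sqrt{2xy}+34y\leq3x+36y.
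\]
The second statement follows from \eqref{eq:H}, $K+1\leq2K$, and $9+12\sqrt2<26$.
\end{proof}

The dimensions enter the first bound only through the entropic gap $H(\beta_K)/\beta_K$, and the smallest entries of $p$ and $q$ play no role. The second bound matches the guarantee of \cite{DGK} for an optimally tuned fixed temperature, and it holds for all $K$ along one run.

\section{Annealing with General Warm Starts}\label{sec:WS}
In this section we show that the preceding rates cannot be improved. We treat a family of methods that differ in how the dual variables are carried from one temperature to the next. The family is recorded in Algorithm~\ref{alg:WS}. Assumption~\ref{ass:sigma} is imposed only where stated.

\begin{varalgorithm}{WS}
\caption{Sinkhorn with general warm starts}\label{alg:WS}
\noindent{\bf Parameters}: Inverse temperatures $\beta_k,\beta_k'>0$ and coefficients $\mu_k,\lambda_k\geq0$.\\
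\noindent{\bf Initialization}: A constant vector $f^1\in\R^m$.\\
\noindent{\bf General Step}: For $k=1,2,\ldots$
\begin{enumerate}[label=\arabic*.]
\item Compute $g^k=\mathcal{C}_{\beta_k}(f^k)$ and set $\pi^k_{ij}=p_iq_je^{\beta_k(f_i^k+g_j^k-c_{ij})}$.
\item Compute $f^{k+1}=\mu_k\mathcal{R}_{\beta_k'}(g^k)+\lambda_kf^k$.
\end{enumerate}
\end{varalgorithm}

Define $G_{k,K}=\prod_{l=k}^{K-1}(\mu_l+\lambda_l)$. In all instances below, $p$ is uniform and every row of $c$ has the same entries up to order. The first step of \ref{alg:AS} then produces a constant vector $u^1$, and \ref{alg:WS} contains the following methods.
\begin{enumerate}[label=(\alph*)]
\item Algorithm~\ref{alg:AS} corresponds to $f^k=u^k/\beta_k$, $\beta_k'=\beta_k$, $\mu_k=\beta_k/\beta_{k+1}$, and $\lambda_k=0$. Here $G_{k,K}=\beta_k/\beta_K$, which is at most $1$ for nondecreasing schedules.
\item Potential-preserving annealing corresponds to $\mu_k=1$, $\lambda_k=0$, and $\beta_k'\in\{\beta_k,\beta_{k+1}\}$. Here $G_{k,K}=1$. This includes the algorithm with a fixed temperature.
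\item The debiased method of \cite{Chizat} multiplies $a^{k+1}$ by $(a^k)^{1-\beta_{k-1}/\beta_k}$. It corresponds to (a) with $\lambda_k=\sigma_k/\beta_{k+1}$. Here $\mu_k+\lambda_k=1+(\sigma_k-\sigma_{k+1})/\beta_{k+1}$, so $G_{k,K}\leq e^{\sigma_1/\beta_1}<3$ under Assumption~\ref{ass:sigma}.
\end{enumerate}

Both lower bounds use one family of instances. In these instances the zero potential is nearly a fixed point at every temperature, while the Kantorovich potentials are far from zero. The construction and the proof of the next lemma are given in the Appendix.

\begin{lemma}\label{lem:hard}
Let $L\geq1$ and $d\geq2$ be integers, and let $\rho\in(0,\frac12]$ and $\gamma\in(0,1]$. There is an instance with $m=8Ld$, $n=16Ld$, and $R\leq2$ that has the following property. For any parameters of \ref{alg:WS} and any $K\in\N$ such that
\begin{equation}\label{eq:travel}
\frac{2\rho}{L}\sum_{k=1}^{K-1}G_{k,K}\min\Big\{\frac1{\beta_k'},\frac1{4L}\Big\}\leq\frac18,
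\end{equation}
we have
\begin{equation}\label{eq:hard}
\Err(\pi^K)\geq\frac14\max\Big\{0,\frac{\rho}{16L}-\frac{3}{\beta_K}\Big\}+\frac{\gamma(d-1)}{d-1+e^{\gamma\beta_K}}.
\end{equation}
\end{lemma}

The first consequence concerns parameters that are fixed before the instance is chosen.
\begin{theorem}\label{thm:lb1}
Fix the parameters of \ref{alg:WS} and integers $K\geq1$ and $d\geq2$. Let $S>0$ satisfy $S\geq\sum_{k<K}G_{k,K}/\beta_k'$. Then there is an $8d\times16d$ instance with $R\leq2$ on which
\[
\Err(\pi^K)\geq\frac{1}{14000}\min\Big\{1,\frac{\log d}{\beta_K}+\frac1S\Big\}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $L=1$, $\rho=\min\{\frac12,\frac1{16S}\}$, and $\gamma=\min\{1,\log(d)/\beta_K\}$. Condition \eqref{eq:travel} holds because $2\rho S\leq\frac18$. Since $e^{\gamma\beta_K}\leq d$, the second term of \eqref{eq:hard} is at least $\gamma/3$.

If $\beta_K\geq96/\rho$, then the first term of \eqref{eq:hard} is at least $\rho/128$. Otherwise $\gamma\geq\rho\log(2)/96\geq\rho/139$. In both cases,
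\[
\Err(\pi^K)\geq\max\Big\{\frac\gamma3,\frac{\rho}{417}\Big\}\geq\frac{1}{6672}\max\Big\{\min\Big\{1,\frac{\log d}{\beta_K}\Big\},\min\Big\{1,\frac1S\Big\}\Big\}.
\]
Bounding the maximum by the average gives the result.
\end{proof}

\begin{cor}\label{cor:exact}
Let $K,d\geq2$, and let Assumption~\ref{ass:sigma} hold. The supremum of $\Err(\pi^K)$ for \ref{alg:AS}, over all $8d\times16d$ instances with $R\leq2$, lies between two universal positive multiples of
\[
\min\Big\{1,\frac{\log d}{\beta_K}+\frac{\beta_K}{K}\Big\}.
\]
The lower bound holds for every positive schedule. The best worst-case error over all schedules is therefore $\Theta(\min\{1,\sqrt{\log(d)/K}\})$.
\end{cor}
\begin{proof}
For the lower bound, use Theorem~\ref{thm:lb1} with $S=K/\beta_K$. For the upper bound, use Corollary~\ref{cor:rate}, the inequality $\log(8d)\leq4\log d$, and $\Err(\pi^K)\leq R$. Minimizing over $\beta_K$ gives the last statement.
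\end{proof}

\begin{remark}
For methods (b) and (c) with $\beta_k=\beta_0(k+1)^\kappa$ and $\kappa\in(0,1)$, we may take $S=\mathcal{O}(K^{1-\kappa})$. Their worst-case error is then $\Omega(K^{-\kappa}+K^{\kappa-1})$. In particular, the debiased method with $\kappa=2/3$ has worst-case error $\Omega(K^{-1/3})$. The hard instance depends on $K$, so this is consistent with faster convergence on a fixed instance.
\end{remark}

Theorem~\ref{thm:lb1} leaves room for method (b) to gain by spending many iterations at high temperatures, or by adapting its schedule to the data. The next theorem rules out both, because the instance is fixed before the parameters are chosen.

\begin{theorem}\label{thm:lb2}
For every $L\in\N$ there is a $16L\times32L$ instance with $R\leq2$ that has the following property. Let $\Lambda\geq1$ and $K\leq L^2/(2\Lambda)$. Then every choice of the parameters of \ref{alg:WS} with $G_{k,K}\leq\Lambda$ for all $k<K$ yields
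\[
\Err(\pi^K)\geq\frac{1}{720L}.
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $d=2$, $\rho=\frac12$, and $\gamma=\frac1{192L}$. The left-hand side of \eqref{eq:travel} is at most $\Lambda K/(4L^2)\leq\frac18$. If $\beta_K\geq192L$, then the first term of \eqref{eq:hard} is at least $\frac14(\frac1{32L}-\frac1{64L})=\frac1{256L}$. Otherwise $\gamma\beta_K<1$, and the second term is at least $\gamma/(1+e)\geq\frac1{720L}$.
\end{proof}

Taking $L$ of order $1/\varepsilon$ shows that $\Omega(\varepsilon^{-2})$ iterations are needed by method (a) with any nondecreasing schedule, by method (b) with any schedule, and by method (c) with any concave schedule. By Corollary~\ref{cor:rate}, none of them improves on \ref{alg:AS} by more than a logarithmic factor in the worst case.

\section{Conclusion}\label{sec:concl}
We analyzed Annealed Sinkhorn as an iterative regularization method. A weighted summation of its one-step inequalities gives the exact order of its worst-case error for every concave schedule. Annealing achieves the guarantee of the best fixed temperature without knowing the target accuracy. It does not improve the exponent of $\varepsilon$, and neither do the potential-preserving and debiased warm starts.

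Our lower bounds do not cover momentum or over-relaxation, and for general warm starts they leave a factor of $\log n$ in the iteration count. Our upper bound requires a concave schedule. Finally, the hard instances are built for the purpose, and it remains open which geometric assumptions on the cost explain the speedups that annealing shows in practice.

\appendix
\section{Proof of Lemma~\ref{lem:hard}}
\begin{proof}
We first define a base instance. Let $N=8L$ and $s=2/N=1/(4L)$. Let $h$ be the $4$-periodic function with $h(t)=t$ on $[-1,1]$ and $h(t)=2-t$ on $[1,3]$, and set $\theta_j=\rho\,h(j/L)$ for $j\in\mathbb{Z}_N$. The rows are the vertices $i\in\mathbb{Z}_N$ of a cycle, and $p_i=1/N$. The edge $j$, which joins $j$ and $j+1$, carries two columns:
\begin{itemize}
\item column $(j,+)$ has mass $(1+\theta_j)/(2N)$, cost $0$ in row $j+1$, and cost $s$ in row $j$;
\item column $(j,-)$ has mass $(1-\theta_j)/(2N)$, cost $0$ in row $j$, and cost $s$ in row $j+1$.
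\end{itemize}
All remaining entries have cost $1$, and we call them \emph{far}. The full instance splits every row and every column into $d$ copies of equal mass, labeled by $[d]$. It adds $\gamma$ to the cost whenever the two labels differ. We write $\beta=\beta_K$.

\medskip\noindent\underline{Step I}: \emph{Reduction to the base instance.}
On potentials that do not depend on the label, the soft transforms of the two instances differ by additive constants. Hence the $K$th plan of the full instance is the Kronecker product $\pi\otimes\xi$. Here $\pi$ is the $K$th plan of the base instance, and $\xi$ is the $d\times d$ probability matrix with entries proportional to $1$ on the diagonal and $e^{-\gamma\beta}$ off it. The off-diagonal mass of $\xi$ is
\[
\zeta=\frac{d-1}{d-1+e^{\gamma\beta}}\leq1-\frac1d .
\]
With $\pi'$ as in \eqref{eq:round},
\[
\Round(\pi\otimes\xi)=\pi'\otimes\xi+(\Round(\pi)-\pi')\otimes\frac{\one\one^\top}{d^2}.
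\]
The two instances have the same optimal value, so $\Err(\pi\otimes\xi)\geq\Err(\pi)+\gamma\zeta$. It remains to show, for the base instance, that
\begin{equation}\label{eq:goal}
\Err(\pi)\geq\frac{\tau(\pi)}4\qquad\text{and}\qquad\tau(\pi)\geq\frac{\rho}{2N}-\frac3\beta .
\end{equation}

\noindent\underline{Step II}: \emph{The cost of rounding.}
Define a row potential $F$ by $F_0=0$ and $F_j-F_{j+1}=s\sign(\theta_j)$. The signs sum to zero over each period of $\theta$, so $F$ is well defined, and $\osc(F)\leq2Ls=\frac12$. Assign to column $(j,+)$ the potential $-F_{j+1}$, and to column $(j,-)$ the potential $-F_j$. The dual slack is then zero at the entries of cost $0$. It equals $s(1\mp\sign(\theta_j))\geq0$ at the entry of cost $s$ in column $(j,\pm)$, and it is at least $\frac12$ at far entries.

Consider the following plan. On each edge $j$, the heavier column sends mass $|\theta_j|/(2N)$ to its row of cost $s$, and all other mass goes to rows of cost $0$. Each edge then gives $1/(2N)$ to each of its endpoints, so the plan is feasible. It uses only entries of zero slack, so the potentials above are dual optimal. Consequently, the cost of any feasible plan exceeds $\omega^*$ by at least half of its mass on far entries.

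The base instance is invariant under the shift by $4L$, and so are the iterates. In particular, $p-\pi'\one$ is $4L$-periodic, so the rank-one term in \eqref{eq:round} has equal rows $i$ and $i+4L$. In every column, at least one of these two entries is far. The rank-one term has total mass $\tau(\pi)$, and at least half of it is therefore on far entries. This proves the first inequality in \eqref{eq:goal}.

\medskip\noindent\underline{Step III}: \emph{The potentials stay small.}
Let $t>0$. All columns have the same costs up to order, and $p$ is uniform, so $\mathcal{C}_t(0)$ is constant. With $Z=1+e^{-ts}+(N-2)e^{-t}\geq1$, a direct computation gives
\[
e^{-t\mathcal{R}_t(0)_i}=\frac ZN\Big(1+\frac{(1-e^{-ts})(\theta_{i-1}-\theta_i)}{2Z}\Big).
\]
Since $|\theta_{i-1}-\theta_i|\leq\rho/L$, the last fraction has absolute value at most $x:=\frac{\rho}{2L}\min\{1,ts\}\leq\frac14$. Hence
\[
\osc(\mathcal{R}_t(0))\leq\frac1t\log\frac{1+x}{1-x}\leq\frac{4x}{t}=\frac{2\rho}{L}\min\Big\{\frac1t,s\Big\}.
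\]
By Lemma~\ref{lem:soft}, $\osc(g^k)\leq\osc(f^k)$ and
\[
\osc(f^{k+1})\leq(\mu_k+\lambda_k)\big(\osc(f^k)+\osc(\mathcal{R}_{\beta_k'}(0))\big).
\]
Since $f^1$ is constant, iterating this bound and using \eqref{eq:travel} gives $\osc(f^K)\leq\frac18$.

\medskip\noindent\underline{Step IV}: \emph{The marginal error.}
The second inequality in \eqref{eq:goal} is trivial if $\beta<N$, so we assume $\beta\geq N\geq8$. Write $f=f^K$. The interval $[L/2,3L/2]$ contains $L$ consecutive integers $j$, each with $\theta_j\geq\rho/2$. Their differences $f_j-f_{j+1}$ sum to at most $\frac18$, so one of them satisfies $f_j-f_{j+1}\leq\frac1{8L}=\frac s2$. Likewise, some integer $j'\in[5L/2,7L/2]$ satisfies $\theta_{j'}\leq-\rho/2$ and $f_{j'+1}-f_{j'}\leq\frac s2$.

Let $I=\{j+1,\ldots,j'\}$. Consider the columns $(j,+)$ and $(j',-)$, together with all columns of the edges $j+1,\ldots,j'-1$. Their total mass is at least
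\[
\frac{j'-j-1}{N}+2\cdot\frac{1+\rho/2}{2N}=\sum_{i\in I}p_i+\frac{\rho}{2N}.
\]
We bound the part of this mass that $\pi$ sends outside $I$. Each column distributes its mass over the rows in proportion to $e^{\beta(f_i-\text{cost})}$, and each column has a row of cost $0$. The total mass on far entries is therefore at most $Ne^{-7\beta/8}\leq\beta e^{-7\beta/8}\leq1/\beta$. The only other entries of these columns outside $I$ are row $j$ of $(j,+)$ and row $j'+1$ of $(j',-)$. By the choice of $j$ and $j'$, each of them has mass at most
\[
\frac1Ne^{-\beta s/2}=\frac1Ne^{-\beta/N}\leq\frac1\beta.
\]
Thus,
\[
\tau(\pi)\geq\sum_{i\in I}\big((\pi\one)_i-p_i\big)\geq\frac{\rho}{2N}-\frac3\beta,
\]
which completes the proof of \eqref{eq:goal}. Since $2N=16L$, \eqref{eq:hard} follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AWR} J.~Altschuler, J.~Weed, and P.~Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. In \emph{Advances in Neural Information Processing Systems}, 2017.
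\bibitem{AKL} P.-C.~Aubin-Frankowski, A.~Korba, and F.~L\'eger. Mirror descent with relative smoothness in measure spaces, with application to Sinkhorn and EM. In \emph{Advances in Neural Information Processing Systems}, 2022.
\bibitem{BCCH} R.~I.~Bo\c{t}, E.~Chenchene, E.~R.~Csetnek, and D.~A.~Hulett. Accelerating diagonal methods for bilevel optimization: Unified convergence via continuous-time dynamics. Preprint, 2025.
\bibitem{Cabot} A.~Cabot. Proximal point algorithm controlled by a slowly vanishing term: Applications to hierarchical minimization. \emph{SIAM Journal on Optimization}, 15, 2005.
\bibitem{CX} L.~Chen and Z.~Xu. Accelerating Sinkhorn for entropy-regularized optimal transport. arXiv:2605.30267, 2026.
\bibitem{CS} S.~J.~K.~Chin and M.~Schiffer. Annealed Sinkhorn with momentum: Certified unregularized optimal transport in linear memory. arXiv:2609.33814, 2026.
\bibitem{Chizat} L.~Chizat. Annealed Sinkhorn for optimal transport: Convergence, regularization path and debiasing. arXiv:2408.11620, 2024.
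\bibitem{CSM} R.~Cominetti and J.~San Mart\'in. Asymptotic analysis of the exponential penalty trajectory in linear programming. \emph{Mathematical Programming}, 67, 1994.
\bibitem{CT} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.
\bibitem{Cuturi} M.~Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport. In \emph{Advances in Neural Information Processing Systems}, 2013.
\bibitem{DGK} P.~Dvurechensky, A.~Gasnikov, and A.~Kroshnin. Computational optimal transport: Complexity by accelerated gradient descent is better than by Sinkhorn's algorithm. In \emph{International Conference on Machine Learning}, 2018.
\bibitem{Feydy} J.~Feydy. \emph{Geometric Data Analysis, Beyond Convolutions}. PhD thesis, Universit\'e Paris-Saclay, 2020.
\bibitem{FL} J.~Franklin and J.~Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra and its Applications}, 114--115, 1989.
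\bibitem{GN} P.~Ghosal and M.~Nutz. On the convergence rate of Sinkhorn's algorithm. Preprint, 2022.
\bibitem{GT} A.~J.~Goldman and A.~W.~Tucker. Theory of linear programming. In \emph{Linear Inequalities and Related Systems}. Princeton University Press, 1956.
\bibitem{JST} A.~Jambulapati, A.~Sidford, and K.~Tian. A direct $\widetilde{O}(1/\epsilon)$ iteration parallel algorithm for optimal transport. In \emph{Advances in Neural Information Processing Systems}, 2019.
\bibitem{KY} J.~J.~Kosowsky and A.~L.~Yuille. The invisible hand algorithm: Solving the assignment problem with statistical physics. \emph{Neural Networks}, 7, 1994.
\bibitem{Leger} F.~L\'eger. A gradient descent perspective on Sinkhorn. \emph{Applied Mathematics and Optimization}, 84, 2021.
\bibitem{LB} D.~Lipinski and M.~Buze. Convergence of potential-preserving annealed Sinkhorn algorithm. arXiv:2611.30984, 2026.
\bibitem{PC} G.~Peyr\'e and M.~Cuturi. Computational optimal transport. \emph{Foundations and Trends in Machine Learning}, 11, 2019.
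\bibitem{Schmitzer} B.~Schmitzer. Stabilized sparse scaling algorithms for entropy regularized transport problems. \emph{SIAM Journal on Scientific Computing}, 41, 2019.
\bibitem{SGG} M.~Sharify, S.~Gaubert, and L.~Grigori. Solution of the optimal assignment problem by diagonal scaling algorithms. Preprint, 2011.
\bibitem{ST} S.~Shtern and A.~Taiwo. On the convergence rates of iterative regularization algorithms for composite bilevel optimization. arXiv:2506.16382, 2025.
\bibitem{Solodov} M.~Solodov. An explicit descent method for bilevel convex optimization. \emph{Journal of Convex Analysis}, 14, 2007.
\bibitem{Wang} G.~Wang. Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis. arXiv:2606.28973, 2026.
\end{thebibliography}

\end{document}
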